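\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cms}{\textnormal{cms}}
\newcommand{\lcm}{\textnormal{lcm}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The cyclic matching sequenceability of complete hypergraphs and nearly complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setstretch{1.1}
\maketitle

\begin{abstract}
For a hypergraph $H$, let $\cms(H)$ be the greatest $s$ such that the edges of $H$ can be placed around a circle with any $s$ consecutive edges pairwise disjoint. Katona conjectured that the complete $k$-uniform hypergraph satisfies $\cms(K_n^k)\geq\lfloor n/k\rfloor-1$. We prove this up to an additive constant: for each fixed $k$, $\cms(K_n^k)=n/k-O(1)$. We also show that, for odd $n\geq 7$, the complete graph with one edge removed has $\cms(K_n-e)<\frac{n-1}{2}$. From this we deduce the conjecture of Maz\'ak and Zrub\'ak that its circular chromatic index is $n$.
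\end{abstract}

\section{Introduction}

Place the edges of a hypergraph $H$ around a circle so that any $s$ consecutive edges are pairwise disjoint. The greatest $s\leq|E(H)|$ for which this can be done is the \emph{cyclic matching sequenceability} of $H$, written $\cms(H)$. Let $K_n^k$ be the hypergraph formed by all $k$-subsets of an $n$-set. Clearly $\cms(K_n^k)\leq n/k$. In 2005 Katona~\cite{Kat} conjectured that this bound is almost attained, in the sense that
\begin{equation}\label{eqn:katona}
\cms(K_n^k)\geq\left\lfloor\frac nk\right\rfloor-1
\end{equation}
(see also \cite[Section 9]{Mam}). Equivalently, the Kneser graph $K(n,k)$, in which two $k$-sets are adjacent when they are disjoint, should contain the $(\lfloor n/k\rfloor-2)$th power of a Hamilton cycle.

Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS} proved \eqref{eqn:katona} for $k=2$, following work of Alspach~\cite{Als} on the non-cyclic problem. For general $k$, Katona~\cite{Kat} obtained the lower bound $\lfloor n/k^2\rfloor$ for large $n$, conditional on another conjecture. Mammoliti~\cite{Mam} used Baranyai's theorem~\cite{Bar} to prove a similar bound unconditionally when $k$ divides $n$. Baranyai's theorem had earlier been used by Chen and F\"uredi~\cite{CF} to construct Hamilton cycles in Kneser graphs. Merino, M\"utze and Namrata~\cite{MMN} have since shown that the Petersen graph is the only non-Hamiltonian Kneser graph with $n\geq 2k+1$.

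For fixed $k\geq3$, these lower bounds are smaller than the conjectured value by a constant factor. Our main result removes this factor and leaves an error that does not depend on $n$.

\begin{thm}\label{thm:main}
Let $k\geq2$ be an integer, let $L=\lcm(1,\ldots,k)$ and let $C_k=2L^3+(6k^2+2)L^2$. Then, for every integer $n\geq k$,
\[
\frac nk-C_k\leq\cms(K_n^k)\leq\frac nk\,.
\]
\end{thm}

Thus $K(n,k)$ contains the $\ell$th power of a Hamilton cycle whenever $n\geq(\ell+1)k+kC_k$, while $n\geq(\ell+1)k$ is needed for it even to contain a clique on $\ell+1$ vertices. Theorem~\ref{thm:main} falls short of the exact inequality \eqref{eqn:katona}, which we do not prove.

Our second result concerns graphs for which the trivial upper bound on $\cms$ is not attained, and it settles a conjecture on edge colouring in full. A \emph{circular $r$-edge-colouring} of a graph $G$ is a function $\varphi:E(G)\rightarrow[0,r)$ such that $1\leq|\varphi(e)-\varphi(e')|\leq r-1$ for any two adjacent edges $e$ and $e'$. The \emph{circular chromatic index} $\chi'_c(G)$ is the infimum of the numbers $r$ for which such a colouring exists. Let $K_n-e$ be the graph obtained from $K_n$ by deleting one edge. Maz\'ak and Zrub\'ak~\cite[Conjecture 2]{MZ} conjectured that $\chi'_c(K_n-e)=n$ for every odd $n\geq7$, and verified this by computer for $n\leq13$. As they note, the value for $n=5$ is $\frac92$.

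\begin{thm}\label{thm:nearly}
For each odd $n\geq7$, we have $\cms(K_n-e)\leq\frac{n-3}{2}$ and $\chi'_c(K_n-e)=n$.
\end{thm}

Both proofs start from ideas that Horsley and Mammoliti~\cite{HM} used for regular graphs. For their lower bounds they split a graph into matchings and list the matchings one after another, arranging for a common set of vertices to be covered by the same part of each list. They work with a given decomposition into matchings. We build the decomposition together with its ordering, so that \emph{every} vertex has almost the same position in consecutive matchings. For their upper bounds they relate orderings to fractional edge colourings, and they exploit the fact that consecutive near-perfect matchings in an ordering severely restrict each other. We use the same restriction, after passing in the opposite direction, from a colouring to an ordering.

Section~\ref{sec:prelim} collects three basic tools, and Section~\ref{sec:nearly} contains the proof of Theorem~\ref{thm:nearly}. In Section~\ref{sec:given} we show how to order the edges of $K_n^k$ given certain auxiliary sequences, which we call schedules, in which sets are allowed to repeat. In Section~\ref{sec:find} we construct these schedules and prove Theorem~\ref{thm:main}.

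\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{0,\ldots,m-1\}$, and $\Z_m$ for the integers modulo $m$. Our graphs and hypergraphs have no repeated edges. A \emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if it covers every vertex. An \emph{ordering} of a hypergraph with $m$ edges is a list $(e_0,\ldots,e_{m-1})$ of its edges, which we extend to all integer subscripts by setting $e_{t+m}=e_t$. The \emph{forward distance} from $e_t$ to a different edge $e$ is the least positive $d$ such that $e_{t+d}=e$. For $s\leq m$, we have $\cms(H)\geq s$ if and only if $H$ has an ordering in which the forward distance from any edge to any other edge that meets it is at least $s$.

The following is the form of the concatenation principle of \cite{Mam} and \cite[Proposition 2.2]{HM} that we need.

\begin{prop}\label{prop:concat}
Let $H$ be a hypergraph whose edges are partitioned into perfect matchings $M_0,\ldots,M_{t-1}$, each given as a list of $q$ edges. Let $p_i(v)$ be the position in $M_i$ of the edge that contains the vertex $v$. If $d$ is a nonnegative integer such that $p_{i+1}(v)\geq p_i(v)-d$ for all $i\in\Z_t$ and all $v$, then $\cms(H)\geq q-d$.
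\end{prop}

\begin{proof}
Concatenate the lists. The appearance of $v$ in $M_{i+1}$ comes $q+p_{i+1}(v)-p_i(v)\geq q-d$ places after its appearance in $M_i$. The forward distance from one edge containing $v$ to another is a sum of one or more of these positive numbers.
\end{proof}

Our next lemma allows us to assume that $n$ has any convenient divisor.

\begin{lem}\label{lem:delete}
If $n>k$, then $\cms(K_{n-1}^k)\geq\cms(K_n^k)-1$.
\end{lem}

\begin{proof}
Take an ordering of $K_n^k$ in which any $s=\cms(K_n^k)$ consecutive edges form a matching, and delete the edges that contain a fixed vertex. Of any $s$ consecutive edges at most one is deleted, so at least $s-1$ edges remain. Let $e$ and $e'$ be distinct remaining edges that meet. Before the deletion, we passed at least $s-1$ other edges in moving forward from $e$ to $e'$. At most one of the first $s-1$ of these is deleted, so the new forward distance is at least $s-1$.
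\end{proof}

We also need a version of Baranyai's theorem for a partitioned vertex set. The proof is the standard integral flow argument from \cite{Bar} and \cite{BS}, and we include it for completeness. Let a set $V$ be partitioned into nonempty parts $V_1,\ldots,V_h$. The \emph{type} of a subset $e$ of $V$ is the vector $(|e\cap V_1|,\ldots,|e\cap V_h|)$. The number of subsets of type $a=(a_1,\ldots,a_h)$ is $N(a)=\prod_{i=1}^h\binom{|V_i|}{a_i}$, and exactly $N(a)a_1/|V_1|$ of them contain any given vertex of $V_1$.

\begin{lem}\label{lem:baranyai}
Let $A$ be a set of types of $k$-subsets of $V$, and let $H$ be the hypergraph on $V$ whose edges are all the sets with type in $A$. Suppose there are $t$ lists with entries in $A$ such that
\begin{itemize}
\item[(i)] the entries of each list sum to $(|V_1|,\ldots,|V_h|)$; and
\item[(ii)] each $a\in A$ occurs exactly $N(a)$ times in total.
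\end{itemize}
Then the edges of $H$ can be partitioned into $t$ perfect matchings.
\end{lem}

\begin{proof}
We use induction on $|V|-h$. If every part is a single vertex, then each type determines a set and the lists themselves give the matchings. So assume, without loss of generality, that $|V_1|\geq2$, and let $v\in V_1$.

For a list $\Lambda$ in which the type $a$ occurs $\mu$ times, let $w(\Lambda,a)=\mu a_1/|V_1|$. By (i), $\sum_a w(\Lambda,a)=1$ for each $\Lambda$. By (ii), $\sum_\Lambda w(\Lambda,a)=N(a)a_1/|V_1|$ for each $a$, and this is an integer. By the integrality theorem for flows, there is a nonnegative integer matrix that has the same row and column sums as $w$ and vanishes wherever $w$ does. In other words, we can select one entry from each list so that each type $a$ is selected exactly $N(a)a_1/|V_1|$ times.

Now split $V_1$ into the parts $\{v\}$ and $V_1\setminus\{v\}$. Replace each selected entry $a$ by $(1,a_1-1,a_2,\ldots,a_h)$ and each other entry $a$ by $(0,a_1,a_2,\ldots,a_h)$. The first vector occurs once for each set of type $a$ that contains $v$, and the second occurs once for each set of type $a$ that does not. So the new lists satisfy (i) and (ii) for the refined partition and the same hypergraph $H$, and the result follows by induction.
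\end{proof}

\section{Nearly complete graphs}\label{sec:nearly}

In this section we prove Theorem~\ref{thm:nearly}. We first describe the orderings of a graph of odd order that attain the trivial upper bound. Part (i) of the next lemma comes from comparing consecutive near-perfect matchings, as in \cite[Lemma 4.3]{HM}. For $G=K_n$, the lemma recovers the fact from \cite{BKMS} that there is no such ordering when $n\geq5$.

\begin{lem}\label{lem:rigid}
Let $G$ be a graph with $2\nu+1$ vertices and $m>2\nu+1$ edges, and let $(e_0,\ldots,e_{m-1})$ be an ordering of $G$ in which any $\nu$ consecutive edges form a matching.
\begin{itemize}
\item[(i)] For each $t$, one end of $e_t$ next appears in $e_{t+\nu}$ and the other next appears in $e_{t+\nu+1}$.
\end{itemize}
Call the gap between successive appearances of a vertex \emph{short} if it is $\nu$ and \emph{long} if it is $\nu+1$. By \textup{(i)}, the two ends of any edge leave it by gaps of different kinds, and also arrive at it by gaps of different kinds. Call the edge \emph{straight} if each end leaves by the kind of gap by which it arrived, and \emph{turning} otherwise.
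\begin{itemize}
\item[(ii)] No two consecutive edges are both turning.
\item[(iii)] Every edge whose ends have equal degrees is turning.
\end{itemize}
\end{lem}

\begin{proof}
Let $f_t$ be the unique vertex missed by the matching $\{e_t,\ldots,e_{t+\nu-1}\}$. The edge $e_{t+\nu}$ avoids $e_{t+1},\ldots,e_{t+\nu-1}$, so it is contained in $e_t\cup\{f_t\}$. Since $e_{t+\nu}\neq e_t$, it consists of $f_t$ and one end of $e_t$. The other end of $e_t$ is then $f_{t+1}$, which lies in $e_{t+\nu+1}$ by the same argument. This proves (i).

If $e_{t+\nu}$ and $e_{t+\nu+1}$ are both turning, then each end of $e_t$ takes one short gap and one long gap and so appears in $e_{t+2\nu+1}$. Hence $e_t=e_{t+2\nu+1}$, which is impossible because $m>2\nu+1$. This proves (ii).

For (iii), let $e_t=xy$, where $x$ and $y$ both have degree $d$ and $x$ leaves $e_t$ by a long gap. Let $t=X_0<\cdots<X_d=t+m$ and $t=Y_0<\cdots<Y_d=t+m$ be the successive subscripts at which $x$ and $y$ appear. Then $X_1-Y_1=1$, so $d\geq2$. By (i), the difference $X_i-Y_i$ changes by at most one when $i$ increases by one. It is nonzero for $0<i<d$, because only one edge joins $x$ and $y$. Hence $X_{d-1}>Y_{d-1}$, and so $x$ arrives at $e_{t+m}=e_t$ by a short gap.
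\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:nearly}.}}]
Let $n=2\nu+1$, where $\nu\geq3$, and let $G$ be obtained from $K_n$ by deleting the edge $uv$. Then $G$ has $m=n\nu-1=(2\nu-1)(\nu+1)$ edges.

Suppose that $G$ has an ordering in which any $\nu$ consecutive edges form a matching. By Lemma~\ref{lem:rigid}(iii) every straight edge contains $u$ or $v$, so at most $2(2\nu-1)$ edges are straight. By Lemma~\ref{lem:rigid}(ii) at least $\frac m2$ edges are straight. Hence $\nu=3$ and $m=20$, and the edges are alternately straight and turning. Let $e_t$ be turning. One of its ends next appears at the subscripts $t+3$, $t+6$ and $t+10$, and the other at $t+4$, $t+7$ and $t+10$. So $e_t=e_{t+10}$, a contradiction. Therefore $\cms(G)\leq\nu-1=\frac{n-3}{2}$.

A proper edge colouring of $K_n$ with $n$ colours shows that $\chi'_c(G)\leq n$. Suppose that $G$ has a circular $r$-edge-colouring with $r<n$. Choose an ordering $(e_0,\ldots,e_{m-1})$ in which the colours $x_0\leq\cdots\leq x_{m-1}$ are nondecreasing, and set $x_{t+m}=x_t+r$ for all integers $t$. Then $|x_s-x_t|\geq1$ whenever $e_s$ and $e_t$ are adjacent. Some two of any $\nu+1$ edges are adjacent, so $x_{t+\nu}\geq x_t+1$ for all $t$. Because $m=(\nu-1)+(n-1)\nu$, it follows that
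\[
x_t+r=x_{t+m}\geq x_{t+\nu-1}+n-1 .
\]
Thus $x_{t+\nu-1}-x_t<1$ for all $t$, and so any $\nu$ consecutive edges form a matching. This contradicts $\cms(G)\leq\nu-1$.
\end{proof}

\section{Ordering with given schedules}\label{sec:given}

We now turn to Theorem~\ref{thm:main}. For the rest of the paper we fix $k\geq2$ and let
\[
L=\lcm(1,\ldots,k)\qquad\text{and}\qquad b=L^2 .
\]
We will divide the vertices into $m$ groups of size $b$, and order the edges in two stages. In the first stage we move the groups along a line, in steps of bounded length, so that for each $j\leq k$ every set of $j$ groups is brought together exactly $j!$ times. In the second stage we share out the edges that meet precisely these $j$ groups among those $j!$ occasions. This section deals with the second stage and Section~\ref{sec:find} with the first.

An \emph{arrangement} of $[m]$ is a bijection $\pi:[m]\rightarrow[m]$, and we call $\pi(x)$ the \emph{position} of $x$. The \emph{distance} between two arrangements $\pi$ and $\pi'$ is $\max_x|\pi(x)-\pi'(x)|$. If $j$ divides $m$, then the \emph{$j$-blocks} of $\pi$ are the sets $\pi^{-1}(\{ij,\ldots,ij+j-1\})$ for $i\in[m/j]$. A \emph{$(j,D)$-schedule} on $[m]$ is a sequence $\pi_1,\ldots,\pi_t$ of arrangements, not necessarily distinct, with the following properties.
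\begin{itemize}
\item[(S1)] Each $j$-subset of $[m]$ is a $j$-block of $\pi_i$ for exactly $j!$ values of $i\in\{1,\ldots,t\}$.
\item[(S2)] Consecutive terms of $\iota,\pi_1,\ldots,\pi_t,\iota$ are at distance at most $D$, where $\iota$ is the identity arrangement.
\end{itemize}

The next lemma shows that the edges on a given set of groups can be shared out equally.

\begin{lem}\label{lem:local}
Let $1\leq j\leq k$ and let $V_1,\ldots,V_j$ be disjoint sets of size $b$. The $k$-subsets of $V_1\cup\cdots\cup V_j$ that meet every $V_i$ can be partitioned into $d_j$ perfect matchings, where $d_j$ is a positive multiple of $j!$ that depends only on $j$ and $k$.
\end{lem}

\begin{proof}
The types of these sets form the set $A$ of all vectors of $j$ positive integers with sum $k$. Let $O$ be an orbit of $A$ under cyclic shifts of the coordinates. Then $|O|$ divides $j$, and $N(a)$ takes a common value $N$ on $O$. Every coordinate of $\sum_{a\in O}a$ equals $k|O|/j$. Let $c=jb/(k|O|)$, which is an integer because $k$ divides $b$. The list that contains each member of $O$ exactly $c$ times has sum $(b,\ldots,b)$. Also
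\[
\frac Nc=\frac{Nk|O|}{jb}=\sum_{a\in O}\frac{N(a)a_1}{b}
\]
is an integer. Take $N/c$ copies of this list, and do the same for every orbit. The resulting lists satisfy the hypotheses of Lemma~\ref{lem:baranyai}, which gives a partition into perfect matchings.

The number of matchings is the degree of a vertex of $V_1$, namely
\[
d_j=\sum_{a\in A}\binom{b-1}{a_1-1}\prod_{i=2}^j\binom{b}{a_i}.
\]
Each $a_i$ divides $L$, so $\binom{b}{a_i}=\frac{b}{a_i}\binom{b-1}{a_i-1}$ is a multiple of $L$. Hence $d_j$ is a multiple of $L^{j-1}$, and therefore of $2\cdot3\cdots j=j!$.
\end{proof}

\begin{prop}\label{prop:given}
Let $m$ be a positive multiple of $L$ and let $D$ be a nonnegative integer. If there is a $(j,D)$-schedule on $[m]$ for each $j\in\{1,\ldots,k\}$, then
\[
\cms(K_{mb}^k)\geq\frac{mb}{k}-\frac{2Db}{k}-2b .
\]
\end{prop}

\begin{proof}
Take the vertex set to be $[m]\times[b]$, and define the \emph{support} of an edge to be its projection to $[m]$. Let $J$ be a $j$-subset of $[m]$, where $1\leq j\leq k$. By Lemma~\ref{lem:local}, the edges with support $J$ can be partitioned into $d_j$ perfect matchings of $J\times[b]$. Divide these matchings into $j!$ batches of size $d_j/j!$. By (S1), we can assign the batches bijectively to the occurrences of $J$ as a $j$-block in the $(j,D)$-schedule.

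Let $\pi$ be a term of the $(j,D)$-schedule. For each $h\in\{1,\ldots,d_j/j!\}$, take the $h$th matching from the batch assigned to each $j$-block of $\pi$. The union of these is a perfect matching of $K_{mb}^k$, which we say \emph{belongs to} $\pi$. List its edges block by block, in the order in which the blocks occur in $\pi$, and number the positions from $0$. Over all choices of $j$, $\pi$ and $h$, these perfect matchings partition the edges of $K_{mb}^k$.

Each $j$-block contributes $jb/k$ edges to such a list. So if $ij\leq\pi(x)<(i+1)j$, then both $\pi(x)b/k$ and the position $p$ of the edge containing a vertex $(x,y)$ lie in the interval $[ijb/k,(i+1)jb/k)$. Since $j\leq k$, we have
\begin{equation}\label{eqn:position}
\left|p-\frac{\pi(x)b}{k}\right|\leq b .
\end{equation}

Now concatenate the schedules for $j=1,\ldots,k$ and regard the result as a cyclic sequence. By (S2) and the triangle inequality, cyclically consecutive terms are at distance at most $2D$. Replace each term by the matchings that belong to it, of which there is at least one. Any two cyclically consecutive matchings then belong to arrangements at distance at most $2D$. By \eqref{eqn:position}, the positions of any vertex in these two matchings differ by at most $2Db/k+2b$. The result follows from Proposition~\ref{prop:concat}.
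\end{proof}

\section{Finding good schedules}\label{sec:find}

In this section we construct $(j,D)$-schedules with $D$ independent of $m$, and then prove Theorem~\ref{thm:main}. The construction is by induction on $j$. Given an arrangement, we bring each of its $(j-1)$-blocks together with each element outside that block exactly once. To do this we gather the blocks into bundles and let the bundles play a round robin tournament. We schedule the tournament by the classical circle method, which is closely related to the Walecki construction used in \cite{Als}. When two bundles meet, one block of each is broken up and its elements are handed to the unbroken blocks of the other.

\begin{lem}\label{lem:tournament}
Let $j\geq2$, let $m$ be a positive multiple of $2j(j-1)$, and let $\pi$ be an arrangement of $[m]$. There is a sequence $\sigma_1,\ldots,\sigma_u$ of arrangements of $[m]$ such that
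\begin{itemize}
\item[(i)] the $j$-blocks of $\sigma_1,\ldots,\sigma_u$, counted with multiplicity, consist of one copy of $S\cup\{x\}$ for each pair $(S,x)$ in which $S$ is a $(j-1)$-block of $\pi$ and $x\in[m]\setminus S$; and
\item[(ii)] consecutive terms of $\pi,\sigma_1,\ldots,\sigma_u,\pi$ are at distance at most $4j(j-1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m=2j(j-1)g$. Divide the positions into $g$ intervals of length $2j(j-1)$, which we call \emph{tables} and number $0,\ldots,g-1$ from left to right. In $\pi$, each table holds $2j$ of the $(j-1)$-blocks. Divide these into two \emph{bundles} of $j$ blocks each. Name the bundles by the elements of $\Z_{2g-1}\cup\{\infty\}$ so that table $0$ holds $\infty$ and $0$, and table $i$ holds $i$ and $-i$ for $1\leq i\leq g-1$.

For $t\in\Z_{2g-1}$, say that an arrangement is \emph{at stage $t$} if table $0$ holds the elements of the bundles $\infty$ and $t$, and table $i$ holds the elements of the bundles $t+i$ and $t-i$ for $1\leq i\leq g-1$. The order of the elements within a table is unrestricted. In particular, $\pi$ is at stage $0$. Because $2g-1$ is odd, any two bundles share a table at exactly one stage.

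At stage $t$, the number of the table holding a bundle $z\neq\infty$ is the cyclic distance between $z$ and $t$ in $\Z_{2g-1}$. This changes by at most one when $t$ is replaced by $t+1$, and the bundle $\infty$ never changes table. Hence two arrangements at equal or cyclically consecutive stages are at distance at most $4j(j-1)$.

Since $j$ divides the length of a table, we can specify an arrangement at a given stage by partitioning the elements at each table into $j$-sets, and placing these as the $j$-blocks of that table in any order. For each bundle $X$, name its blocks $X_\alpha$ for $\alpha\in\Z_j$, and name the elements of $X_\alpha$ as $x_{\alpha,\gamma}$ for $\gamma\in\Z_j\setminus\{0\}$. We write $Y_\beta$ and $y_{\beta,\gamma}$ for the corresponding objects in a bundle $Y$.

We first deal with the pairs $(S,x)$ that lie within one bundle. Let $\tau$ be a permutation of $\Z_j\setminus\{0\}$ consisting of a single cycle. For each $\alpha\in\Z_j$ and $h\in[j-1]$, form an arrangement at stage $0$ by partitioning the elements of every bundle $X$ into the sets
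\[
X_{\alpha+\tau^h(\gamma)}\cup\{x_{\alpha,\gamma}\}\qquad(\gamma\in\Z_j\setminus\{0\}).
\]
This is a partition because it uses each block other than $X_\alpha$ once and each element of $X_\alpha$ once. A pair $(X_{\alpha'},x_{\alpha,\gamma})$ with $\alpha'\neq\alpha$ arises exactly once, namely for the unique $h$ such that $\tau^h(\gamma)=\alpha'-\alpha$.

We now deal with the pairs that involve two bundles. For each stage $t$, call the two bundles at each table $X$ and $Y$ in some fixed order. For each $(\alpha,\beta)\in\Z_j^2$, form an arrangement at stage $t$ by partitioning the elements at every table into the sets
\[
X_{\alpha+\gamma}\cup\{y_{\beta,\gamma}\}\quad\text{and}\quad Y_{\beta+\gamma}\cup\{x_{\alpha,\gamma}\}\qquad(\gamma\in\Z_j\setminus\{0\}).
\]
This is a partition because it uses each block other than $X_\alpha$ and $Y_\beta$ once and each element of $X_\alpha\cup Y_\beta$ once. At the unique stage at which $X$ and $Y$ share a table, the pair $(X_{\alpha'},y_{\beta,\gamma})$ arises exactly once, namely for $\alpha=\alpha'-\gamma$. Likewise, each pair $(Y_{\beta'},x_{\alpha,\gamma})$ arises exactly once.

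Together these arrangements satisfy (i). Listing them in order of their stages $0,1,\ldots,2g-2$ gives (ii), because there is at least one arrangement at each stage and $\pi$ is at stage $0$.
\end{proof}

\begin{lem}\label{lem:schedule}
Let $m$ be a positive multiple of $2L$. For each $j\in\{1,\ldots,k\}$ there is a $(j,3j^3)$-schedule on $[m]$.
\end{lem}

\begin{proof}
For $j=1$, take the sequence whose only term is the identity. Now let $2\leq j\leq k$ and suppose that $\pi_1,\ldots,\pi_t$ is a $(j-1,3(j-1)^3)$-schedule. The integers $j$ and $j-1$ are coprime divisors of $L$, so $2j(j-1)$ divides $m$. Replace each $\pi_i$ by the sequence obtained from it by Lemma~\ref{lem:tournament}.

A $j$-set can be written as $S\cup\{x\}$ with $|S|=j-1$ in exactly $j$ ways, and each such $S$ is a $(j-1)$-block of $\pi_i$ for exactly $(j-1)!$ values of $i$. So the new sequence satisfies (S1), by Lemma~\ref{lem:tournament}(i). By Lemma~\ref{lem:tournament}(ii) and the triangle inequality, every distance considered in (S2) is at most
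\[
3(j-1)^3+8j(j-1)=3j^3-j^2+j-3\leq3j^3 .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:main}.}}]
The upper bound holds because a matching in $K_n^k$ has at most $n/k$ edges. For the lower bound, let $n'$ be the least multiple of $2L^3$ such that $n'\geq n$. Then $n'=mb$, where $m$ is a multiple of $2L$. By Lemma~\ref{lem:schedule}, we can apply Proposition~\ref{prop:given} with $D=3k^3$ to obtain
\[
\cms(K_{n'}^k)\geq\frac{n'}{k}-(6k^2+2)L^2 .
\]
Since $0\leq n'-n<2L^3$, applying Lemma~\ref{lem:delete} a total of $n'-n$ times gives $\cms(K_n^k)\geq\frac nk-C_k$.
\end{proof}

\section{Conclusion}

We have made no attempt to optimise $C_k$. Our proof gives $C_3=2448$ and, by the prime number theorem, $C_k=e^{(3+o(1))k}$. So, for any fixed $\varepsilon>0$, Theorem~\ref{thm:main} shows that $\cms(K_n^k)=(1-o(1))\frac nk$ as $n\rightarrow\infty$, uniformly for $2\leq k\leq(\frac13-\varepsilon)\ln n$.

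There are two sources of loss in the argument. The term $2L^3$ comes from rounding $n$ up so that the groups have equal size and fill the tables. The other term comes from the movement of vertices between consecutive matchings. To obtain \eqref{eqn:katona} from Proposition~\ref{prop:concat} when $k$ divides $n$, one would need a decomposition in which no vertex ever moves back by more than one position. The following question lies between Theorem~\ref{thm:main} and Katona's conjecture.

\begin{question}
Is there an absolute constant $C$ such that $\cms(K_n^k)\geq\frac nk-C$ for all $n\geq k\geq2$?
\end{question}

\end{document}
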